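# Ulam decompositions of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_k(n,r)$ be the least $t$ such that any $k$ $r$-uniform hypergraphs on $n$ vertices with equally many edges can each be split into at most $t$ parts, with corresponding parts isomorphic. Chung, Erdős and Graham asked to determine this function. We find its order of magnitude for $k=2$ and every odd $r$, which completes the case of two hypergraphs, and for all $k\ge r\ge3$. In particular, we find it for $3$-uniform hypergraphs and every $k$. In the remaining range $3\le k<r$ we determine the exponent to within $1/k$.

## 1. Introduction

Let $H_1,\dots,H_k$ be $r$-graphs on $n$ vertices with the same number of edges. A *$U$-decomposition*, a notion suggested by Ulam, consists of edge partitions $H_a=H_{a,1}\cup\dots\cup H_{a,t}$ such that $H_{1,i}\cong\dots\cong H_{k,i}$ for every $i$. Let $U_k(n,r)$ be the least number of parts that always suffices.

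For graphs, $U_2(n,2)\sim 2n/3$ by Chung, Erdős, Graham, Ulam and Yao [6], and $U_k(n,2)\sim3n/4$ for $k\ge3$ by Chung, Erdős and Graham [4]. The problem of determining $U_k(n,r)$ is due to Chung, Erdős and Graham [5] and appears in the collection of Erdős problems [7]. Their bounds from 1982 are as follows.

- $c\,n^{4/3}\frac{\log\log n}{\log n}\le U_2(n,3)\le Cn^{4/3}$.
- $U_2(n,r)=\Theta(n^{r/2})$ for even $r$.
- $n^{(r-1)^2/(2r-3)-o(1)}\le U_2(n,r)\le Cn^{r/2}$ for odd $r$.
- $n^{2-2/k-o(1)}\le U_k(n,3)\le Cn^{2-1/k}$.
- $n^{r-1-r/k-o(1)}\le U_k(n,r)\le n^{r-1-1/k+o(1)}$ for $r\ge3$.

We know of no later improvement stated for this problem. We prove the following, with $k$ and $r$ fixed.

**Theorem 1.** For every odd $r\ge3$,
$$U_2(n,r)=\Theta\Big(\big(n^{r-1}/\log n\big)^{\frac{r+1}{2r}}\Big).$$
In particular, $U_2(n,3)=\Theta\big(n^{4/3}/(\log n)^{2/3}\big)$.

**Theorem 2.** We have $U_3(n,3)=\Theta(n^{3/2})$. For all other $k\ge r\ge3$,
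$$U_k(n,r)=\Theta\Big(\big(n^{r-1}/\log n\big)^{\frac{r(k-1)}{rk-1}}\Big).$$

**Theorem 3.** Let $k\ge2$ and $r\ge3$. Put $\alpha_t=\frac{t(k-1)}{tk-1}$ and $j=r-\lfloor\frac{r-1}{k}\rfloor$. Then
$$c\,(n^{r-1}/\log n)^{\alpha_j}\le U_k(n,r)\le C\,(n^{r-1})^{\alpha_{\lceil r/2\rceil}}.$$

The two exponents of $n$ in Theorem 3 differ by less than $1/k$, compared with the earlier gap of $(r-1)/k$. We do not determine the order of magnitude when $3\le k<r$.

Later work on other problems has consequences here. The upper bound in Theorem 3 follows quickly from the sunflower theorem of Bradač, Bucić and Sudakov [1]. For $r\le4$, results on unavoidable hypergraphs [2, 3] imply our upper bounds without their logarithmic savings. Our main contributions are the lower bounds, the upper exponent in Theorem 2 for $r\ge5$, and the sharp logarithmic factors.

The logarithmic factors come from the key idea of Lee, Loh and Sudakov [8] on self-similarity of graphs. Map most vertices at random. Then send each remaining vertex to one of the rare targets where its overlap lies far in the upper tail. Proposition 5 carries this out for hypergraphs. Sections 5 and 6 show that in the critical range either this proposition applies or there is a larger common subgraph.

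## 2. Preliminaries

Throughout, $n$ is large, $L=\log n$, and $\lesssim,\gtrsim,\asymp$ hide constant factors. We write $|H|$ for the number of edges of $H$. The *degree* of a vertex set is the number of edges containing it. Its *link* consists of those edges with the set removed. Let $\Delta_u(H)$ be the largest degree of a $u$-set.

If an ordering of each edge is prescribed, a random $r$-colouring gives an $r$-partite subgraph with at least $r^{-r}|H|$ edges that respects these orderings. We use this without further comment.

Let $\operatorname{com}(H_1,\dots,H_k)$ be the largest number of edges in a hypergraph that embeds in every $H_a$. Let $f(m)$ be its minimum over $r$-graphs with $n$ vertices and $m$ edges. Removing largest common subgraphs greedily gives
$$\max_m\frac m{f(m)}\le U_k(n,r)\lesssim\sum_{m=1,2,4,\dots}\frac m{f(m)}.\tag{1}$$
Independent random permutations of the vertex sets give the standard bound
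$$\operatorname{com}(H_1,\dots,H_k)\ge |H_1|\cdots|H_k|/n^{r(k-1)}.\tag{2}$$

A *sunflower* is a family of edges that contain a common *kernel* and are disjoint outside it. Its size is its number of edges. By [1, Theorem 1], for $t\le(r-1)/2$, an $r$-graph with no sunflower of size $y$ and kernel size $t$ has $O(n^{r-t-1}y^{t+1})$ edges. Hence
$$f(m)\gtrsim n\,(m/n^r)^{1/\lceil r/2\rceil}.\tag{3}$$
With $p=m/n^r$, (2) and (3) give
$$m/f(m)\lesssim\min\{p^{1-k},\,n^{r-1}p^{1-1/\lceil r/2\rceil}\}.$$
Summing two geometric series in (1) proves the upper bound in Theorem 3.

For an $\ell$-graph $H$ and $0\le u<\ell$, let $\sigma_u(H)$ be the largest size of a sunflower with kernel size $u$. The next lemma is the Erdős–Rado covering argument.

**Lemma 4.** Let $H$ be a nonempty $\ell$-graph on at most $n$ vertices.

1. $\Delta_t(H)\lesssim\prod_{u=t}^{\ell-1}\sigma_u(H)$, where $\Delta_0(H)=|H|$.
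2. If $|H|\gtrsim n^aY^{\ell-a}$ for an integer $0\le a<\ell$, then $\sigma_u(H)\gtrsim Y$ for at least $a+1$ values of $u$.

*Proof.* A maximal matching in the link of a $u$-set spans at most $\ell\sigma_u$ vertices, and these meet every edge of the link. So $\Delta_u\le\ell\sigma_u\Delta_{u+1}$, which gives the first assertion. The second follows because every $\sigma_u\le n$. ∎

**Parameters.** Let $j=r-\lfloor(r-1)/k\rfloor$, and define $K_*,m_*,U$ by
$$(n/K_*)^{jk-1}=\frac{n^{r-1}}L,\qquad m_*=K_*^jn^{r-j},\qquad U=\frac{m_*}{K_*L}=\Big(\frac{n^r}{m_*}\Big)^{k-1}=\Big(\frac{n^{r-1}}L\Big)^{\alpha_j}.$$
Apart from the case $k=r=3$, Theorems 1 and 2 assert that $U_k(n,r)\asymp U$.

By (2), the terms with $m\ge m_*$ contribute $O(U)$ to the sum in (1). For the upper bounds it therefore suffices to prove
$$f(m)\gtrsim\frac mU\log^2(2R)\qquad\text{for }m=m_*/R,\ R\ge1.\tag{4}$$
For such $m$, put
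$$K=K_*R^{-1/j},\qquad\lambda=\frac{m^k}{n^{r(k-1)}K}=LR^{-(k-1/j)},\qquad\psi(t)=\frac{L}{\log(2+L/t)}.$$
Then $m=K^jn^{r-j}$ and $KL=(m/U)R^{1-1/j}$. So (4) follows whenever
$$f(m)\gtrsim K\psi(\lambda).\tag{5}$$
Note that $\psi\lesssim L$, that $\psi$ is increasing, and that $\psi(t)/t$ is decreasing.

## 3. Lower bounds

Put $i=r-j$. In this section let $K=\lceil K_*\rceil$ and $p=(K/n)^j$. Since $j(r-1)/(jk-1)>i$, we have $pn^i\le1$. Define the following $r$-graphs.

- For $H_1$, fix an $i$-set $I$ and include each $r$-set containing $I$ independently with probability $pn^i$.
- For $H_2$, choose a prime $q\asymp n/K$ with $rqK\le n$, and disjoint $K$-sets $X_{l,z}$ for $l\in[r]$ and $z\in\mathbb F_q$. For each polynomial $P$ over $\mathbb F_q$ of degree less than $i$, include the complete $r$-partite $r$-graph on $X_{1,P(1)},\dots,X_{r,P(r)}$. If $i=0$, use only $P=0$.
- The graphs $H_3,\dots,H_k$ are independent binomial random $r$-graphs of density $p$.

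With high probability, each has $\asymp pn^r$ edges.

Any common subgraph has $i$ vertices lying in all its edges, because it embeds in $H_1$. Its copy in $H_2$ therefore uses a single polynomial, so it has at most $rK$ vertices. Label these from $[rK]$, giving the first $i$ labels to the vertices mapped to $I$.

Take a union bound over such labelled graphs with $y$ edges and over their embeddings in $H_1,H_3,\dots,H_k$. This gives
$$\Pr(\operatorname{com}\ge y)\le n^{rkK}\binom{(rK)^j}{y}(n^ip^{k-1})^y\le n^{rkK}\Big(\frac{er^jn^rp^k}{y}\Big)^y.\tag{6}$$
Here $n^rp^k\asymp KL$, so (6) tends to zero for $y=\lceil CKL\rceil$ with $C$ large. Delete edges to equalize the sizes. Then (1) gives $U_k(n,r)\gtrsim U$, which completes the proof of Theorem 3.

For $k=r=3$, use the same construction with $i=1$, $j=2$ and $K=\lfloor\sqrt n\rfloor$. Now $pn\le1$ and $n^3p^3\le1$, so (6) tends to zero already for $y=CK$. Hence $U_3(n,3)\gtrsim n^{3/2}$.

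## 4. Gaining the logarithm

In this section $j,K,\lambda$ are free parameters. Under the hypotheses below, (2) gives a common subgraph with $\gtrsim K\lambda$ edges. We improve $\lambda$ to $\psi(\lambda)$.

**Proposition 5.** Fix $2\le j\le r$ and $\delta>0$. Fix a sufficiently small $\varepsilon>0$ and put $N=n^\varepsilon$. Let $n^\delta\le K\le n^{1-\delta}$ and $1/N\le\lambda\le L$. Let $F,G$ be $r$-graphs on at most $n$ vertices with
$$|F|\gtrsim K^jn^{r-j},\qquad |G|\gtrsim\lambda K(n/K)^j.$$
Suppose a set $W$ of $O(KN)$ vertices contains at least $j$ vertices of every edge of $F$. Then $\operatorname{com}(F,G)\gtrsim K\psi(\lambda)$.

*Proof.* All exponents of $N$ below are bounded in terms of $r$. We choose $\varepsilon$ so that these powers of $N$ are $o(n^\delta)$. Delete edges so that both size hypotheses hold with $\asymp$. We are done if we ever find a common subgraph with $KL$ edges.

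**Step 1: degree bounds.** At most $rK/C$ vertices of $F$ have degree above $C|F|/K$. For large $C$, at most half of the edges contain $j$ such vertices. We may therefore pass to a constant proportion of the edges and assume that:

- $F\subseteq V_1\times\dots\times V_r$;
- $|V_l|\lesssim KN$ for $l\le j$;
- all degrees in $V_1$ are $O(|F|/K)$.

Whenever we take bijections between classes, we first pad them with isolated vertices.

At most $rK$ vertices of $G$ have degree above $|G|/K$. Suppose they meet half of its edges. Take an $r$-partite subgraph whose first class consists of such vertices. Pad the first classes of $F$ and $G$ to size $O(KN)$ and the other classes to size $n$. Random bijections then give expected overlap $\gtrsim\lambda n/N\gg KL$. So we may assume that $G$ is $r$-partite, with classes of size $n$ and maximum degree $O(|G|/K)$.

For $S\subseteq[r]$, an *$S$-tuple* has one vertex in each class indexed by $S$. Let $\Delta_S$ denote the largest degree of an $S$-tuple. Put $n_l=K$ for $l\le j$, put $n_l=n$ for $l>j$, and let $f_S=\prod_{l\notin S}n_l$. Then $\Delta_S(F)\lesssim N^rf_S$.

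For $S\neq\emptyset$, half of the edges of $F$ contain an $S$-tuple of degree $\gtrsim f_S/N^r$. Since vertex degrees are $O(N^r|F|/K)$, we can greedily find $\gtrsim K/N^r$ disjoint such tuples.

Call an $S$-tuple of $G$ *overloaded* if its degree exceeds $N^{2r+1}n^{r-|S|}/f_S$. If overloaded $S$-tuples lie in $2^{-r-1}|G|$ edges, then there are $\gtrsim K$ disjoint ones. Pair these with the tuples just found in $F$, and map the classes outside $S$ randomly. The expected overlap is $\gtrsim KN\gg KL$.

We may thus delete all edges containing overloaded tuples, keeping half of $G$. With $P=N^{3r+1}$, for every $S\ne\emptyset$ and $l\in\{1,2\}\setminus S$ we now have
$$\Delta_S(F)\Delta_S(G)\lesssim Pn^{r-|S|},\qquad\Delta_{S\cup\{l\}}(F)\Delta_S(G)\lesssim\frac PKn^{r-|S|}.\tag{7}$$

For $a\in V_1$, let $\lambda_a=\deg_F(a)|G|/n^r$. Then $\lambda_a\lesssim\lambda$ and $\sum_a\lambda_a\asymp\lambda K$. Ignore those $a$ with $\lambda_a<N^{-3}$, whose total contribution is $o(\lambda K)$. Since $\psi(t)/t$ decreases, the remaining vertices satisfy
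$$\sum_a\psi(\lambda_a)\gtrsim K\psi(\lambda).\tag{8}$$

**Step 2: map classes $3,\dots,r$.** Map these classes by independent random bijections. Call $(e,g)\in F\times G$ *matched* if the image of $e$ agrees with $g$ in these classes. Let $w(a,x,b,y)$ count the matched pairs in which $e$ begins with $(a,x)$ and $g$ begins with $(b,y)$.

Condition on such a pair $(e,g)$ being matched. A pair $(e',g')$ can then be matched only if $e,e'$ and $g,g'$ agree on the same set $S\subseteq\{3,\dots,r\}$. In that case its probability of being matched is $(n-1)^{-(r-2-|S|)}$. Summing over $S$ and using (7), the conditional expectations of
$$w(a,x,b,y),\qquad\frac Kn\sum_{y'}w(a,x,b,y'),\qquad\frac Kn\sum_{b'}w(a,x,b',y)\tag{9}$$
are all $O(P)$.

The quantity $w_a=n^{-2}\sum_{x,b,y}w(a,x,b,y)$ has mean $\lambda_a$. By the same count, its conditional mean is at most $(1+o(1))\lambda_a+O(P/K)$. Hence $\mathbb Ew_a^2\le(1+o(1))\lambda_a^2$.

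Put $Q=PN$. Simultaneously set to zero every entry of $w$ for which one of the quantities in (9) exceeds $Q$. By Markov's inequality, the expected decrease in $w_a$ is $O(\lambda_a/N)$. All quantities in (9) are now at most $Q$. By Chebyshev's and Markov's inequalities, each $a$ has $w_a\ge\lambda_a/2$ with probability $1-o(1)$.

**Step 3: the upper tail.** Fix the outcome of Step 2 and a vertex $a$ with $w_a\ge\lambda_a/2$. For each $x\in V_2$, independently choose a uniform vertex $\pi(x)$ in the second class of $G$. The same $\pi$ is used for all $a$. Set
$$Z_b=\sum_{x\in V_2}w(a,x,b,\pi(x)),\qquad u=u_a=\lceil\varepsilon\psi(\lambda_a)\rceil,\qquad\nu=\min\Big\{1,\frac{\lambda_a}{8u}\Big\}.$$
Then $u\le L$ and $\nu\ge N^{-4}$. The summands of $Z_b$ are independent integers in $[0,Q]$, each with mean at most $Q/K\le\nu$. In particular $\mathbb EZ_b\lesssim NQ$.

The average of $\mathbb EZ_b$ over $b$ is $w_a$. So a proportion $\gtrsim\lambda_a/(NQ)$ of the vertices $b$ have $\mathbb EZ_b\ge\lambda_a/4$. For such a $b$, choose $u$ disjoint groups of summands whose sums $Y_1,\dots,Y_u$ have means in $[\nu,2\nu]$. Then $\mathbb EY_i^2\le(Q+2)\mathbb EY_i$.

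If some $i$ has $\mathbb E[Y_i\mathbf 1_{Y_i>u}]\ge\frac12\mathbb EY_i$, then Cauchy–Schwarz gives
$$\Pr(Z_b\ge u)\ge\frac{\nu}{4(Q+2)}.$$

Otherwise $\sum_{t=1}^u\Pr(Y_i\ge t)\ge\nu/2$ for every $i$. So some $t_i\in[u]$ satisfies
$$\Pr(Y_i\ge t_i)\ge\nu2^{-t_i-1}\ge(\nu/4)^{t_i}.$$
Take groups until their $t_i$ sum to at least $u$. This sum is below $2u$, so independence gives $\Pr(Z_b\ge u)\ge(\nu/4)^{2u}$. Since $4/\nu\le(2+L/\lambda_a)^5$ and $2+L/\lambda_a\le N^4$, this is at least $N^{-50}$.

Consequently the proportion $\Phi$ of vertices $b$ with $Z_b\ge u$ satisfies $\mathbb E\Phi\ge N^{-A}$ for some $A=A(r)$.

**Step 4: choose the rare targets.** By (9), changing one value $\pi(x)$ changes $\Phi$ by at most $2Q/K$. The Efron–Stein inequality gives
$$\operatorname{Var}\Phi\lesssim NQ^2/K=o(N^{-2A}).$$
Discard every $x$ that shares its image with another vertex. We expect to discard $O(K^2N^2/n)$ vertices, and each lowers $\Phi$ by at most $Q/K$. The expected loss is therefore $o(N^{-A})$.

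Call $a$ *successful* if, after discarding, more than $|V_1|$ vertices $b$ have $Z_b\ge u_a$. As $nN^{-A}/2>|V_1|$, each $a$ is successful with probability $1-o(1)$. By (8), in some outcome the sum of $u_a$ over successful vertices is $\gtrsim K\psi(\lambda)$.

Greedily assign distinct suitable targets $b$ to the successful vertices. The resulting map is injective on the retained vertices and sends $\gtrsim K\psi(\lambda)$ edges of $F$ to edges of $G$. ∎

From now on, fix a sufficiently small $\varepsilon$ and put $N=n^\varepsilon$. Call a vertex of a hypergraph $H$ *heavy* if its degree is at least $|H|/(KN)$, and *light* otherwise. There are $O(KN)$ heavy vertices.

For some $h$, at least $|H|/(r+1)$ edges have exactly $h$ heavy vertices. We call these edges a *part of type $h$*. Within a part, heavy and light keep their meanings from $H$.

## 5. Two hypergraphs: proof of Theorem 1

Let $k=2$ and $r=2s+1$. Then $j=s+1$ and $m=n^sK^{s+1}$.

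By Lemma 4, each $r$-graph with $m$ edges has $\sigma_u\gtrsim K$ for $s+1$ of the $2s+1$ values of $u$. Any two such graphs share a value, so $f(m)\gtrsim K$. For $R\ge L^3$ this gives $f(m)\gtrsim(m/U)R^{1/6}$, which proves (4).

Assume $R\le L^3$. Then $K=n^{1/r+o(1)}$ and $L^{-5}\le\lambda\le L$. Put $T=KL$, and note that $m=\lambda K(n/K)^j$. We prove (5), starting with a statement that will be applied to links.

**Lemma 6.** Let $1\le t\le s$ and $1\le D\le L^{3r}$. Let $F,G$ be $(r-t)$-graphs on at most $n$ vertices with
$$|F|\gtrsim m/n^t,\qquad|G|\gtrsim m/D^2,\qquad\Delta_1(G)\le m/(KN).$$
Then $\operatorname{com}(F,G)\gtrsim K\psi(\lambda/D^2)$.

*Proof.* We may assume $\operatorname{com}(F,G)<T$. Deleting any $O(T)$ vertices from $G$ leaves at least $n^sK^{s+1-o(1)}$ edges. Since $r-t-s\le s$, Lemma 4 shows that the remaining graph has $\sigma_u\ge T$ for at least $s+1$ values of $u$.

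Hence $\sigma_u(F)\ge T$ for at most $s-t$ values of $u$. Lemma 4 then gives
$$\Delta_1(F)\lesssim n^{s-t}T^s\lesssim|F|L^s/K.$$

Take a part of $F$, of type $h$. If $h\ge s+1$, Proposition 5 finishes the proof. Suppose $h\le s$. We construct $\lceil\sqrt K\rceil$ vertex-disjoint common sunflowers, each of size $\lceil\sqrt KL\rceil$, which is a contradiction. In $F$, heavy vertices will appear only in kernels.

At any stage we have used $O(\sqrt K)$ heavy vertices and $O(T)$ light vertices of $F$. Deleting them destroys $o(|F|)$ edges. So some $h$-set of unused heavy vertices has a link $\Lambda$, on unused light vertices, with $|\Lambda|\gtrsim|F|/(KN)^h$.

Choose $u\ge s$ for which the unused part of $G$ has $\sigma_u\ge T$. Since $\sigma_v(\Lambda)\le\sigma_{v+h}(F)$ for every $v$, Lemma 4 gives
$$\frac{n^{s-t}K^{s+1}}{(KN)^h}\lesssim|\Lambda|\lesssim\sigma_{u-h}(\Lambda)\,n^{s-t}T^{s-h}.$$
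Thus $\sigma_{u-h}(\Lambda)\gtrsim K/(NL)^s\gg\sqrt KL$. This supplies the next common sunflower, with kernel size $u$. ∎

Now let $H_1,H_2$ have $m$ edges. We may assume $\operatorname{com}(H_1,H_2)<T$.

If both had parts of type $0$, both would contain matchings of size $\gtrsim KN\gg T$. By symmetry, we may assume that $H_2$ has a part $G$ of type $t\ge1$. If $t\ge s+1$, Proposition 5 gives (5). So assume $1\le t\le s$.

For $1\le u\le t$, some $u$-set has degree $\gtrsim m/(KN)^u$ in $G$. Apply (2) to its link and the link of any $u$-set in $H_1$. This gives
$$\Delta_u(H_1)\lesssim\frac{Tn^{r-u}(KN)^u}{m}=\frac m{n^u}\cdot\frac L\lambda(KN)^u.$$
As $u+1<r$, it follows that $T\Delta_u(H_1)=o(m/n^{u-1})$. By averaging we obtain the following.

> $(*)$ For each $0\le t'<t$, some $t'$-set $\rho_1$ of $H_1$ has a link that retains at least $m/(2n^{t'})$ edges after deleting any $O(T)$ vertices.

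Let $d_1\ge d_2\ge\cdots$ be the degrees in $G$ of the $t$-sets of heavy vertices, followed by zeros. Their sum is $|G|$. Put $M=\lceil L^2\rceil$.

**Case 1: $d_D\ge|G|/(4D^2)$ for some $D\le M^t$.** By Lemma 4, the first $D$ sets contain a sunflower $\tau_1,\dots,\tau_q$ with $q\gtrsim D^{1/t}$. Let its kernel be $\rho$, of size $t'<t$, and pair $\rho$ with the set $\rho_1$ from $(*)$.

Process the $\tau_i$ in turn. The common subgraph built so far has fewer than $T$ edges, so it uses $O(T)$ vertices. The link of $\tau_i$ in $G$ has only light vertices, so it retains $\gtrsim m/D^2$ edges on unused vertices.

By $(*)$ and averaging, we can extend $\rho_1$ by unused vertices to a $t$-set whose link has $\gtrsim m/n^t$ edges on unused vertices. Pair this set with $\tau_i$ and apply Lemma 6 to the two links. In total we obtain
$$\operatorname{com}(H_1,H_2)\gtrsim D^{1/t}K\psi(\lambda/D^2)\gtrsim\frac{D^{1/t}}{1+\log D}K\psi(\lambda)\gtrsim K\psi(\lambda).$$

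**Case 2: there is no such $D$.** We derive a contradiction. Delete the edges through the first $M^t$ sets. The remaining graph $G'$ has at least $|G|/2$ edges, and every heavy $t$-set has degree below $|G'|/M^t$.

Choose a maximal set $\rho$ of heavy vertices with $\deg_{G'}(\rho)\ge|G'|/M^{|\rho|}$. Its size $t'$ is less than $t$. Its link $\Lambda$ has at least $m/L^{O(1)}$ edges, and every heavy vertex has degree below $|\Lambda|/M$ in $\Lambda$. Take $\rho_1$ from $(*)$.

We repeatedly find a sunflower common to $\Lambda$ and the link of $\rho_1$, and delete its vertices from both. We continue while half of the original edges of $\Lambda$ remain. Below, $|\Lambda|$ denotes the original size. As before, only $O(T)$ vertices are ever deleted.

At a given step, let $\Delta$ be the largest current degree of a heavy vertex in $\Lambda$. Some heavy $(t-t')$-set has current degree
$$\gtrsim\max\{|\Lambda|/(KN)^t,\ \Delta/(KN)^{t-1}\}.$$
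Put $Y=K$ if $\Delta\ge|\Lambda|/\sqrt K$, and $Y=K^{2/3}$ otherwise. In either case this degree is at least $n^sY^{s+1-t}$, and
$$Y\ge KM\Delta/|\Lambda|.\tag{10}$$
Apply Lemma 4 to the link of this set. For $s+1$ different kernel sizes, we obtain sunflowers of size $\gtrsim Y$ in $\Lambda$, each using at most $t$ heavy vertices.

The remaining link of $\rho_1$ has $\gtrsim n^{s-t'}K^{s+1}$ edges. It therefore has sunflowers of size $\gtrsim K$ for $s-t'+1$ kernel sizes. There are only $2s+1-t'$ possible kernel sizes, so we obtain a common sunflower of size $\gtrsim Y$.

Deleting its heavy vertices destroys at most $t\Delta$ edges of $\Lambda$. Over the whole process, deleting light vertices destroys $o(|\Lambda|)$ edges. So when we stop, the values of $\Delta$ sum to $\gtrsim|\Lambda|$. By (10), we have built a common subgraph with $\gtrsim KM\gg T$ edges, a contradiction.

This proves (5), and with it Theorem 1. ∎

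## 6. The case $k\ge r$, with $(k,r)\ne(3,3)$

Consider the rooted tree of depth $r$ in which every node at depth $l-1$ has $t_l$ children. Let $\mathcal T(t_1,\dots,t_r)$ be the $r$-graph whose edges are its root-to-leaf paths with the root removed. It has $t_1\cdots t_r$ edges and is a disjoint union of the generalised stars of [2]. We use these as common subgraphs when Proposition 5 does not apply.

### 6.1 An ordering lemma

A *profile of deficiency $x$* is a function $d$ on the subsets of $[r]$, with $d(\emptyset)=0$ and $d([r])=x$, whose *increments*
$$c(v\mid S)=d(S\cup\{v\})-d(S)\qquad(v\notin S)$$
lie in $[0,1]$ and are nondecreasing in $S$. In particular, $d$ is supermodular.

Take weights $b_1=b_r=\beta$ and $b_2=\dots=b_{r-1}=b$ with sum less than $1$, where $0\le\beta\le b$ and $\beta\le\max\{0,1-x\}$. For an interval $I\subseteq[r]$, put $\theta_I=1-\sum_{l\in I}b_l$, and let $\theta=\theta_{[1,r]}$.

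An ordering $v_1,\dots,v_r$ of $[r]$ is *good* if
$$c(v_w\mid\{v_1,\dots,v_{u-1}\})\le\theta_{[u,w]}\qquad\text{for all }u\le w.\tag{11}$$

**Lemma 7.** A good ordering exists if the following four conditions hold.

- **(A)** Either $b\le1-x$, or both $x-1+b\le\theta$ and $2x+3b\le3$.
- **(B)** $x\le|I|\theta_I$ for every interval $I$ with $|I|\ge2$, other than $[1,r]$ and $[2,r-1]$.
- **(C)** Either $x\le(r-2)(\theta+2\beta)$, or both $x\le(r-1)\theta$ and $1-b\le(r-2)(\theta+2\beta)$.
- **(D)** Either $x\le r\theta$, or both $x\le r\theta+\beta$ and $d(\{v\})\le\theta$ for some $v$.

*Proof.* We begin with a splitting rule. Suppose a set $X$ is to fill an interval $I$ of positions, and a set $A$ fills all earlier positions. Suppose that:

- all increments between $A$ and $A\cup X$ are at most $1-b$;
- $d(A\cup X)-d(A)\le|J|\theta_J$ for every subinterval $J\subseteq I$ with $|J|\ge2$.

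Then $X$ can be ordered so that (11) holds for all $u,w\in I$.

This is clear if $|I|\le1$. Otherwise, start with $C=\emptyset$ and keep adding elements $v\in X$ with $c(v\mid A\cup C)>\theta_I$. The process stops with $C\ne X$. Place $C$ first, then any one remaining element at position $p$, and then the rest. By monotonicity, (11) holds whenever $u\le p\le w$. Order the two sides of $p$ by induction. This proves the rule.

*Case 1: all increments are at most $1-b$.* Call $C$ *closed* if $c(v\mid C)\le\theta$ for all $v\notin C$. Intersections of closed sets are closed.

Suppose a closed set $C\neq[r]$ exists. Split at position $|C|+1$ as above. Under the first alternative of (C), the rule applies to both sides.

Under the second alternative of (C), it suffices to find a closed set with $1\le|C|\le r-2$, since then neither side contains $[2,r-1]$. As $x\le(r-1)\theta$, the growth process shows that every singleton lies in a proper closed set. If all these sets have size $r-1$, intersect two distinct ones.

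Now suppose there is no proper closed set. The growth process gives an ordering whose successive increments all exceed $\theta$. Thus $x>r\theta$, and the second alternative of (D) holds.

Move the last element $v$ with $d(\{v\})\le\theta$ to the end. All successive increments still exceed $\theta$, so each is less than $x-(r-1)\theta\le\theta+\beta$. This gives (11) for every proper interval. For $[1,r]$ it holds by the choice of $v$.

*Case 2: some increment exceeds $1-b$.* Then $c(v\mid B)>1-b$ for some $v$, where $B=[r]\setminus\{v\}$. Put $\eta=x-1+b>0$. The second alternative of (A) holds, so $d(B)<\eta\le\theta\le1-b$.

We choose an initial segment ending in $v$. If $d(\{v\})\ge\eta$, place $v$ first. Otherwise choose a maximal $S\subseteq B$ with $c(v\mid S)<\eta$, and note that $S\ne B$. If $B\setminus S=\{z\}$, use the order $S,z,v$. If $B\setminus S$ contains distinct elements $z,z'$, supermodularity gives
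$$c(v\mid S\cup\{z\})+c(v\mid S\cup\{z'\})\le x+\eta\le2(1-b).$$
Rename so that the first term is at most $1-b$, and begin with $S,z,v$. By maximality of $S$, that term is at least $\eta$.

Let $p$ be the position of $v$. In every case, (11) holds for $u\le p$:

- For $w\ne p$, it follows from $d(B)\le\theta$.
- For $u<w=p$, it follows from $c(v\mid S)\le\theta$.
- For $u=w=p$, it holds by construction when $1<p<r$. When $p\in\{1,r\}$, use $\min\{1,x\}\le1-\beta$.

If $p<r$, the remaining deficiency is at most $x-\eta=1-b<x$. By (B) and (C), the splitting rule orders the remaining elements. ∎

### 6.2 Profiles and tree embeddings

Consider a sequence of $r$-partite $r$-graphs $H$ on at most $n$ vertices with $n^{r-x+o(1)}$ edges.

Classify the edges by the dyadic ranges $[D_S,2D_S)$ containing the degrees of their $S$-tuples, for all $S\subseteq[r]$. Keep a largest class, with $\gamma|H|$ edges, where $\gamma\ge L^{-O(1)}$. It has at most $|H|/D_S$ distinct $S$-tuples. Repeatedly delete all edges through any $S$-tuple of current degree below $2^{-r-1}\gamma D_S$. At least half of the class survives. Call the result $H'$.

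Every $S$-tuple occurring in $H'$ has degree $D_Sn^{o(1)}$. Passing to a subsequence, write the number of these tuples as $n^{|S|-d(S)+o(1)}$. Each extends to $n^{1-c(v\mid S)+o(1)}$ vertices of class $v$. Enlarging a tuple cannot increase its number of extensions, so $d$ is a profile of deficiency $x$.

**Lemma 8.** Suppose this profile has a good ordering. Fix $0<\xi<1$ and put $t_l=\lfloor n^{(1-\xi)b_l}\rfloor$. For large $n$ in the subsequence, $H$ contains $\mathcal T(\lceil t_1/2\rceil,\dots,\lceil t_r/2\rceil)$.

*Proof.* Map $\mathcal T(t_1,\dots,t_r)$ into $H'$ from the top down. For each node at depth $l$, independently choose a uniform edge through the images of its ancestors, and use that edge's vertex in class $v_l$.

Consider two nodes at depth $w$ whose paths first differ at depth $u$. Given the images of their common ancestors, their images are independent. Each is distributed as the $v_w$-coordinate of a uniform edge through those ancestors. By (11), they coincide with probability at most $n^{-B+o(1)}$, where $B=b_u+\dots+b_w$.

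For a given node there are at most $n^{(1-\xi)B}$ such partners, and none if $b_u=0$. So each node shares its image with probability $o(1)$. Fix an outcome in which all but a proportion $o(1)$ of the root-to-leaf paths avoid such nodes.

Mark the leaves of these paths. Working upwards, mark a node if at least half of its children are marked. If the root were unmarked, at least a proportion $2^{-r}$ of the leaves would be unmarked. So the root is marked, and the marked nodes contain the required copy. ∎

The tree in Lemma 8 depends only on $n$, $\xi$ and the weights. So if Lemma 7 applies to the profiles of all of $H_1,\dots,H_k$ with the same weights, then along a subsequence
$$\operatorname{com}(H_1,\dots,H_k)\ge n^{1-\theta-o(1)}.\tag{12}$$

### 6.3 Proof of (4)

Here $j=r$ and $K=m^{1/r}$. Suppose (4) fails. Take a sequence of $k$-tuples for which the ratio of $\operatorname{com}$ to the right side of (4) tends to zero. Passing to a subsequence, assume $m=n^{r-x+o(1)}$. Then
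$$x\ge x_*:=\frac{r(r-1)}{rk-1},\qquad\frac mU=n^{1-\theta_*+o(1)},\qquad\text{where }\theta_*=x-\frac{r-1}rx_*.$$
It suffices to prove (5) for these tuples, or to prove (12) for some $\theta<\theta_*$. Put $x_0=r/(r+1)$. We have $x_*\le x_0$, with equality exactly when $k=r$.

**Range 1: $x_*<x\le x_0$.** Take $b=\beta=(1-x/r)/r$. Then $b\le1-x$ and $\theta=x/r<\theta_*$. The strictly concave function $\ell(1-\ell b)$ is at least $x$ at $\ell=1$ and equals $x$ at $\ell=r$. So (A)–(D) hold, and (12) applies.

**Range 2: $x=x_*$.** Now $\lambda=n^{o(1)}$. Suppose that in some $H_a$ at least half of the edges consist entirely of heavy vertices. By (2), the other hypergraphs have a common subgraph with at least
$$m^{k-1}/n^{r(k-2)}=\lambda K(n/K)^r$$
edges. Proposition 5 gives (5).

Otherwise every $H_a$ has an $r$-partite subgraph with $\gtrsim m$ edges whose first class is light. Its profile satisfies $d(\{1\})\le x/r-\varepsilon$.

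Start from the weights of Range 1. Condition (B) holds strictly. If $k>r$, so do the first alternatives of (A) and (C). If $k=r\ge4$, then $b=\theta=1/(r+1)$, and the second alternative of (A) and the first of (C) hold strictly.

Increase $b$ slightly, keeping $\beta$ fixed. Conditions (A)–(C) persist, the second alternative of (D) holds, and $\theta<x/r=\theta_*$. Apply (12).

**Range 3: $x>x_0$.**

If $r=3$, then $k\ge4$ and $\theta_*\ge x-4/11>x/2$. So (3) suffices.

If $r=4$, we use the theorem of Bucić, Draganić, Sudakov and Tran [2, Theorem 1.1]. It gives a single $4$-graph, contained in every $4$-graph with $n$ vertices and $m$ edges, whose size is

- $\gtrsim\min\{(m/n^2)^{3/4},(m/n)^{1/3}\}$ for $n^2\le m\le n^3$;
- $\gtrsim\min\{m^{4/3}n^{-10/3},m^{1/4}\}$ for $n^3<m\le n^{16/5}$.

Together with $f(m)\ge1$, this gives $m/f(m)\lesssim n^{7/3}+m^{3/4}\le n^{12/5-\Omega(1)}$. That suffices, because $U\ge n^{12/5-o(1)}$.

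Finally, let $r\ge5$ and put $\theta=x-\frac{r-1}{r+1}\le\theta_*$. If $x/\lceil r/2\rceil<\theta$, use (3). Otherwise $x\le1$ for odd $r$, and $x\le1+\frac2{(r+1)(r-2)}\le\frac{15}{14}$ for even $r$. Take
$$\beta=\max\{0,1-x\},\qquad b=\frac{1-\theta-2\beta}{r-2}.$$
Then
$$\theta+\beta\ge\frac2{r+1},\qquad\beta\le b\le\frac{r-1}{(r+1)(r-2)}\le\frac29.$$
We check that (A)–(D) hold strictly.

- Condition (A) follows from $b<2/(r+1)$ and $2x+3b\le\frac{15}7+\frac23<3$.
- Condition (D) holds because $r\theta>x$ is equivalent to $x>x_0$.
- Intervals of length $r-1$ satisfy $|I|\theta_I\ge2(r-1)/(r+1)\ge4/3>x$.
- Intervals of length $\ell\in[2,r-2]$ satisfy $|I|\theta_I\ge\ell(1-\ell b)$, which is concave in $\ell$. At $\ell=2$ this is at least $10/9>x$. At $\ell=r-2$ it equals $(r-2)(\theta+2\beta)\ge2(r-2)/(r+1)$, which exceeds $x$ unless $r=5$ and $x=1$.

In that one remaining case, $\beta=0$, $b=2/9$ and $\theta=1/3$. The intervals $[1,3]$ and $[3,5]$ have $|I|\theta_I=5/3>1$, and the second alternative of (C) holds strictly.

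We may therefore increase $b$ slightly and apply (12) with a value of $\theta$ below $\theta_*$. This proves (4). ∎

## 7. The case $k=r=3$

Here the upper bound needs only an estimate on unavoidable $3$-graphs. Such estimates are due to Chung and Erdős [3], with a correction in [2]. We include a short proof of the one we use.

**Lemma 9.** Let $a,y$ be positive integers, $Y=ay$ and $T=aY$. For a large absolute constant $C$, every $3$-graph with $n$ vertices and $m\ge C(nY^2+n^2a+T^3)$ edges contains $\mathcal T(a,y,a)$.

*Proof.* Let $W$ be the set of vertices of degree at least $m/(10T)$. Let $W'\subseteq W$ consist of those of degree at least $m/(10Y)$. Then $|W|\lesssim T$ and $|W'|\lesssim Y$.

Greedily remove vertex-disjoint copies of $\mathcal T(1,y,a)$ whose middle vertices avoid $W'$ and whose leaves avoid $W$. If we stop with fewer than $a$ copies, at least $m/2$ edges remain. We bound the number of these edges.

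For each $v$, take a maximal family of disjoint $a$-edge stars in its link, with centres outside $W'$ and leaves outside $W$. There are fewer than $y$ stars, spanning a set $S_v$ of at most $2Y$ vertices. Every vertex outside $S_v\cup W'$ has fewer than $a$ neighbours in this link outside $S_v\cup W$.

Call $(v,w)$ *rich* if $w\notin W$ and there are at least $2Y$ edges $vwz$ with $z\notin W$. Each $v$ has fewer than $y$ rich partners $w$, since otherwise we could greedily build another copy.

Every remaining edge falls into one of the following classes.

- It lies inside $W$, or has two vertices in $W'$. There are $O(T^3+nY^2)$ such edges.
- It is $vwz$ with $v,w\in W$, $w\notin W'$ and $z\notin W$. According as $w\in S_v$, $z\in S_v$, or neither, there are at most $|W|(yn+2Y|W|+a|W|)=O(nY^2+T^3)$ such edges.
- It is $vwz$ with $w,z\notin W$, and neither $(v,w)$ nor $(v,z)$ is rich. There are at most $4Y^2+na$ for each $v$.
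- It contains a rich pair $(v,w)$ with $v\in W$. There are at most $|W|yn=O(nY^2)$ such edges.
- It is $vwz$, avoids $W$, and $(w,z)$ is rich. There are at most $2Yy+na$ for each $v$.

The total is below $m/2$ when $C$ is large, a contradiction. ∎

Let $C'$ be a large constant. For $C'n^2\le m\le n^{9/4}$, apply Lemma 9 with $Y\asymp\sqrt{m/n}$ and $a\asymp\min\{m/n^2,m^{1/3}/Y\}$. This gives
$$m/f(m)\lesssim n^{5/2}m^{-1/2}+m^{2/3}.$$
For $m\le C'n^2$, (3) gives $m/f(m)\lesssim\sqrt{mn}$. For $m\ge n^{9/4}$, (2) gives $m/f(m)\le n^6/m^2$. Each of the three ranges contributes $O(n^{3/2})$ to the sum in (1). Together with Sections 3 and 6, this proves Theorem 2. ∎
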